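\documentclass[11pt]{article}
\usepackage[top=0.9in,bottom=1in,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}_{\mathrm{ccscK}}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DF}{\operatorname{DF}_c}
\newcommand{\MNA}{\operatorname{M}^{\mathrm{NA}}_c}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Slope formula and semistability for the coupled K-energy:
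an elementary approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two results of Futaki and Shi: the slope formula for the
coupled K-energy, and the theorem that coupled constant scalar curvature K\"ahler
metrics minimize this energy and force coupled K-semistability. The slope is read
off from the weak convergence of the fibers of a test configuration to its central
fiber. The minimizing property is proved along smooth $\eps$-geodesics with a
weighted right hand side. No slope formula or convexity theorem along weak
geodesics for the classical K-energy is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

The K-energy connects canonical K\"ahler metrics with stability in two steps: a
canonical metric bounds the energy from below, and the growth of the energy along
a degeneration is an intersection number. For constant scalar curvature K\"ahler
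(cscK) metrics the first step is a theorem of Berman--Berndtsson \cite{BB}, and
for the second see \cite{PRS,BHJ,DR,SD}. Futaki and Shi \cite{FS} carried out both
steps for the coupled cscK equation of Datar--Pingali \cite{DP}, which contains
the coupled K\"ahler--Einstein equation of Hultgren--Witt Nystr\"om \cite{HWN}.

Let $X$ be a compact connected complex manifold of dimension $n$ with K\"ahler
classes $\alpha_0,\dots,\alpha_m$, and put
\[
V_i=\alpha_i^n,\qquad
s_0=\frac{n\,c_1(X)\cdot\alpha_0^{n-1}}{V_0},\qquad
S=-\frac{n}{V_0}\sum_{i=1}^m\alpha_i\cdot\alpha_0^{n-1}.
\]
We write $S_\omega$ for the scalar curvature of $\omega$. K\"ahler forms
$\omega_i'\in\alpha_i$ are \emph{coupled cscK} (ccscK) if
\begin{equation}\label{ccscK}
\frac{\omega_0'^{\,n}}{V_0}=\dots=\frac{\omega_m'^{\,n}}{V_m},\qquad
S_{\omega_0'}=\sum_{i=1}^m\tr_{\omega_0'}\omega_i'+s_0+S .
\end{equation}
Fix K\"ahler forms $\omega_i\in\alpha_i$, and let $\cH(\omega_i)$ be the space of
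smooth K\"ahler potentials. The \emph{coupled K-energy} $\cM$ is the function on
$\prod_i\cH(\omega_i)$ which vanishes at $0$ and has first variation
\begin{equation}\label{variation}
\begin{aligned}
n!\,\frac{d}{dt}\cM(\varphi)
={}&\frac1{V_0}\int_X\dot\varphi_0
\Big(s_0+S-S_{\omega_0'}+\sum_{i=1}^m\tr_{\omega_0'}\omega_i'\Big)\omega_0'^{\,n}\\
&+\sum_{i=1}^m\int_X\dot\varphi_i
\Big(\frac{\omega_0'^{\,n}}{V_0}-\frac{\omega_i'^{\,n}}{V_i}\Big),
\qquad \omega_i'=\omega_i+dd^c\varphi_i .
\end{aligned}
\end{equation}
Its critical points are the solutions of \eqref{ccscK}. The Chen--Tian formula
\eqref{CT} below extends it to $\omega_i$-psh potentials with bounded $dd^c$.

For smooth test configurations $(\cX_i,\cA_i)$ of $(X,\alpha_i)$ dominating
$X\times\PP$, with central fibers $\cX_i(0)$, set
\begin{align*}
\DF&=\frac{K_{\cX_0/\PP}\cdot\cA_0^n}{V_0\,n!}
+\frac{(s_0+S)\,\cA_0^{n+1}}{V_0\,(n+1)!}
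-\sum_{i=1}^m\frac{\cA_i^{n+1}}{V_i\,(n+1)!}
+\sum_{i=1}^m\frac{\cA_i\cdot\cA_0^n}{V_0\,n!},\\
\MNA&=\DF+\frac{(\cX_0(0)_{\red}-\cX_0(0))\cdot\cA_0^n}{V_0\,n!}.
\end{align*}
Mixed products are taken on a common smooth model. For arbitrary test
configurations, one first pulls each $\cA_i$ back to a smooth model dominating
$X\times\PP$. The first result is the slope formula \cite[Theorems 1 and 2]{FS}.

\begin{theorem}\label{slope}
Let $(\cX_i,\cA_i)$, $0\le i\le m$, be smooth cohomological test configurations
for $(X,\alpha_i)$ dominating $X\times\PP$. Let $\varphi_i(t)$ be a ray of
$\omega_i$-psh functions which is $\mathcal C^{1,\bar1}$-compatible with
$(\cX_i,\cA_i)$. Then
\[
\lim_{t\to\infty}\frac{\cM(\varphi_0(t),\dots,\varphi_m(t))}{t}
=\MNA\big((\cX_i,\cA_i)_{i=0}^m\big).
\]
In particular this holds when $\cA_i=c_1(\cL_i)$ for ample algebraic test
configurations $(\cX_i,\cL_i)$, and the rays come from smooth positive metrics on
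the $\cL_i$ near the central fibers.
\end{theorem}

In \cite{FS} the classes $\cA_i$ are relatively K\"ahler and the rays are
subgeodesics. We need neither assumption, and this shortens the proof of the
second result, which is \cite[Theorems 5 and 7]{FS}. The tuple $(X,(\alpha_i))$ is
\emph{coupled K-semistable} if $\DF\ge0$ for all tuples of relatively K\"ahler
test configurations, smooth or not.

\begin{theorem}\label{semistable}\mbox{}
\begin{enumerate}
\item[\rm(i)] Every ccscK tuple minimizes $\cM$ on $\prod_i\cH(\omega_i)$.
\item[\rm(ii)] If a ccscK tuple exists, then $\DF\ge\MNA\ge0$ for every tuple of
relatively K\"ahler test configurations. Thus $(X,(\alpha_i))$ is coupled
K-semistable.
\item[\rm(iii)] If $\alpha_i=c_1(L_i)$ with $L_i$ ample, then $(X,(\alpha_i))$ is
coupled K-semistable if and only if $\DF\ge0$ for all tuples of ample algebraic
test configurations.
\end{enumerate}
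\end{theorem}

The proof of Theorem \ref{slope} in \cite{FS} quotes two slope theorems of
Sj\"ostr\"om Dyrefelt \cite[Theorems B and C]{SD}. These rest on the curvature of
Deligne pairings and, following \cite{BHJ}, on volume estimates on a model with
normal crossings. We replace both theorems by one dominated convergence argument,
Lemma \ref{fiber}, which treats the energy terms and the entropy alike. The bound
that allows us to apply it to the entropy comes from the $\mathbb C^*$-action.
The lemma is modeled on the convergence of Monge--Amp\`ere measures in hybrid
spaces, due to Favre \cite{Fa}; see also \cite[Section 6]{Bo}.

The proof of Theorem \ref{semistable} in \cite{FS} uses the convexity of the
K-energy along $\mathcal C^{1,\bar1}$ geodesics, as does the sequel \cite{FS2}.
This convexity is proved with Bergman kernels in \cite{BB} and with fiberwise
Monge--Amp\`ere equations in \cite{CLP}. We return instead to Chen's argument with
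smooth $\eps$-geodesics \cite{Ch}, which requires $c_1(X)\le0$, and we remove that
restriction by changing the volume form in the $\eps$-geodesic equation. Volume
forms with curvature controlled by the geodesic already occur in \cite{BB} and
\cite[Section 5]{CLP}, where they serve to truncate the entropy. Here such a form
is put into the equation itself, and one integration by parts
(Lemma \ref{scalar}) makes the untruncated K-energy almost convex. The only
nonlinear PDE input is the smooth solvability of the nondegenerate Dirichlet
problem. For $m=0$ this gives a short proof that cscK metrics minimize the
K-energy.

The finite energy extension and the comparison of functionals on Fano manifolds,
which are also studied in \cite{FS}, are neither used nor reproved here.

\paragraph{Organization of the paper}
Section \ref{background} fixes conventions and states the standard facts we use.
In Section \ref{functionals} we check the Chen--Tian formula, prove
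Theorem \ref{slope}, construct the weighted $\eps$-geodesics, and deduce
Theorem \ref{semistable}.

\section{Background}\label{background}

We take $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, write
$\omega_u=\omega+dd^cu$, and set $\Ric(\nu)=-dd^c\log\nu$ for a volume form
$\nu$. A path of functions on $X$ is viewed as an $\mathbb S^1$-invariant function
of $(x,\tau)$, $\tau\in\mathbb C^*$, through
\[
t=-\log|\tau|^2 .
\]
(The parameter $-\log|\tau|$ goes with the normalization
$dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. That choice halves both $t$ and
the energies, so the slopes are the same.) Pullbacks of forms and classes are
usually left implicit.

\subsection{\texorpdfstring{$\eps$}{Epsilon}-geodesics}

For $u\in\cH(\omega)$ let $\Delta f=\tr_{\omega_u}dd^cf$ and
$\langle\nabla f,\nabla g\rangle\,\omega_u^n
=n\,df\wedge d^cg\wedge\omega_u^{n-1}$, so that
$\int_X f\Delta g\,\omega_u^n=-\int_X\langle\nabla f,\nabla g\rangle\,\omega_u^n$.
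A smooth path $u(t)$, $0\le t\le1$, in $\cH(\omega)$ defines a form
$\Omega_u=\omega+dd^c_{(x,\tau)}u$ on the product of $X$ with a closed annulus,
and
\[
\Omega_u^{n+1}=(n+1)\,c(u)\,\omega_u^n\wedge dt\wedge d^ct,
\qquad c(u)=\ddot u-|\nabla\dot u|^2 .
\]
We call $u$ a \emph{strict subgeodesic} if $\Omega_u>0$, or equivalently
$c(u)>0$. If $\ell$ is the affine path between two given potentials, then
$\ell-Nt(1-t)$ is a strict subgeodesic for large $N$, with $c$ as large as we
please.

The maximum principle gives the \emph{comparison principle}: if two strict
subgeodesics $u,v$ have the same endpoints and
$\Omega_v^{n+1}\ge\Omega_u^{n+1}$, then $v\le u$.

\begin{theorem}[{\cite{Ch}, \cite[Theorem 1.1]{GL}}]\label{dirichlet}
Let $\nu_t$, $0\le t\le 1$, be a smooth family of positive volume forms on $X$.
Any two points of $\cH(\omega)$ are joined by a unique path in $\cH(\omega)$,
smooth on $X\times[0,1]$, such that $c(u)\,\omega_u^n=\nu_t$.
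\end{theorem}

This is the nondegenerate Dirichlet problem for $\Omega_u^{n+1}$, with subsolution
$\ell-Nt(1-t)$. Its solution is $\mathbb S^1$-invariant by uniqueness. We will not
need any derivative estimate that is uniform as $\nu_t\to0$.

\subsection{Test configurations}

We follow \cite[Sections 3 and 4]{SD}. A \emph{test configuration} for $X$ is a
normal compact K\"ahler space $\cX$ with a flat $\mathbb C^*$-equivariant map
$\pi:\cX\to\PP$ and an equivariant identification
$\pi^{-1}(\PP\setminus\{0\})\simeq X\times(\PP\setminus\{0\})$. It
\emph{dominates} another one if these identifications extend to a morphism. A
\emph{cohomological test configuration} for $(X,\alpha)$ also carries a real
Bott--Chern $(1,1)$-class $\cA$ equal to $\alpha$ off the central fiber. It is
\emph{relatively K\"ahler} if $\cA$ becomes K\"ahler after adding a class pulled
back from $\PP$. An ample algebraic test configuration $(\cX,\cL)$ gives the
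example $\cA=c_1(\cL)$.

By equivariant resolution, finitely many test configurations are dominated by a
single smooth one which dominates $X\times\PP$. Let $\cY$ be smooth and dominate
$X\times\PP$, with central fiber $\cY(0)=\sum_jb_jE_j$. Every real $(1,1)$-class
on $\cY$ can be written uniquely as
\begin{equation}\label{decomposition}
\gamma+[D],\qquad D=\sum_jd_jE_j,\quad d_j\in\mathbb R,
\end{equation}
where $\gamma$ is its restriction to a general fiber $X$. This is the usual
description of the cohomology of a modification of $X\times\PP$; compare
\cite[Proposition 3.10]{SD}. Let $\sigma_j$ be the canonical section of
$\mathcal O(E_j)$. Using smooth $\mathbb S^1$-invariant metrics, put
\[
\psi_D=\sum_jd_j\log|\sigma_j|^2,\qquad dd^c\psi_D=\delta_D-\theta_D ,
\]
where $\theta_D$ is a smooth form in the class $[D]$. Near $\cY(0)$ we have
$\psi_{\cY(0)}=-t+O(1)$. Each $\log|\sigma_j|^2$ is bounded above, so
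$\psi_D=O(t)$ for every $D$.

\begin{definition}\label{compatible}
A ray $\varphi(t)$ is \emph{$\mathcal C^{1,\bar1}$-compatible} with
$(\cY,\alpha+[D])$ if $\varphi=\Psi-\psi_D$ for large $t$, where $\Psi$ is a
continuous function on a neighborhood of $\cY(0)$ and $dd^c\Psi$ has bounded
coefficients.
\end{definition}

If $\beta$ is a K\"ahler form on $\cY$, the last condition says that $\Psi$ and
$-\Psi$ are both $C\beta$-psh. It is therefore preserved by pullback to another
model and by restriction to a fiber, with the same $C$. On a fiber such functions
lie in every $W^{2,p}$, $p<\infty$, so wedge products can be taken almost
everywhere and integration by parts is allowed.

\section{The coupled K-energy}\label{functionals}

\subsection{Multivariate energy functionals and the Chen--Tian formula}

For smooth closed real $(1,1)$-forms $\theta_0,\dots,\theta_n$ on $X$ and
functions $u_k$ with bounded $dd^c$, put $\theta_k'=\theta_k+dd^cu_k$. The
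multivariate energy of \cite{SD} is
\begin{equation}\label{pairing}
\langle u_0,\dots,u_n\rangle=\sum_{k=0}^n\int_Xu_k\,
\theta_0\wedge\dots\wedge\theta_{k-1}\wedge\theta'_{k+1}\wedge\dots\wedge\theta_n'.
\end{equation}
Along smooth paths, with $\Omega_k=\theta_k+dd^c_{(x,\tau)}u_k$, one has
\begin{equation}\label{pairingvar}
\begin{aligned}
\frac{d}{dt}\langle u_0,\dots,u_n\rangle
&=\sum_k\int_X\dot u_k\bigwedge_{l\ne k}\theta_l',\\
\frac{d^2}{dt^2}\langle u_0,\dots,u_n\rangle\,dt\wedge d^ct
&=\pi_*(\Omega_0\wedge\dots\wedge\Omega_n).
\end{aligned}
\end{equation}
The first identity is an integration by parts. For the second, replace
$\theta_l'$ by $\Omega_l$ in \eqref{pairing} and commute $dd^c$ with the fiber
integral $\pi_*$. The sum telescopes, and $\theta_0\wedge\dots\wedge\theta_n=0$.

Below, an entry $\varphi_i$ is always paired with the form $\omega_i$, and an
entry $0$ with $\Ric(\omega_0)$. Define
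\[
H(\varphi_0)=\int_X\log\Big(\frac{\omega_0'^{\,n}}{\omega_0^n}\Big)\omega_0'^{\,n},
\qquad
\cK(\varphi_0)=H(\varphi_0)-\langle0,\varphi_0,\dots,\varphi_0\rangle .
\]
The first variation of $H$ is
$n\int_X\dot\varphi_0\,(\Ric\omega_0-\Ric\omega_0')\wedge\omega_0'^{\,n-1}$, so
that of $\cK$ is $-\int_X\dot\varphi_0\,S_{\omega_0'}\,\omega_0'^{\,n}$. Comparing
first variations with \eqref{variation}, we obtain the Chen--Tian formula of
\cite{FS}:
\begin{equation}\label{CT}
\begin{aligned}
n!\,\cM(\varphi)={}&\frac1{V_0}\Big(\cK(\varphi_0)
+\frac{s_0+S}{n+1}\langle\varphi_0,\dots,\varphi_0\rangle
+\sum_{i=1}^m\langle\varphi_i,\varphi_0,\dots,\varphi_0\rangle\Big)\\
&-\sum_{i=1}^m\frac{\langle\varphi_i,\dots,\varphi_i\rangle}{(n+1)V_i}.
\end{aligned}
\end{equation}

\subsection{Asymptotic slopes}

Let $\cY$ be a smooth test configuration dominating $X\times\PP$, with a K\"ahler
form $\beta$. Let $Z$ be the singular set of $\cY(0)_{\red}=\bigcup_jE_j$ and let
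$X_t=\pi^{-1}(e^{-t/2})$. A continuous function $u$, defined near $\cY(0)$ but
off it, is \emph{of type $D$} if $u=O(t)$ and $u+\psi_D$ is bounded near each
point of $\cY(0)\setminus Z$. For instance, $-\psi_D$ and any ray compatible with
$\alpha+[D]$ are of type $D$.

\begin{lemma}\label{fiber}
Let $u$ be of type $D$. For $1\le k\le n$ let $\Omega_k=\Theta_k+dd^c\Psi_k$,
where $\Theta_k$ is a smooth closed real $(1,1)$-form on $\cY$, and $\Psi_k$ is
continuous with bounded $dd^c$ near $\cY(0)$. Then
\[
\lim_{t\to\infty}\frac1t\int_{X_t}u\,\Omega_1\wedge\dots\wedge\Omega_n
=D\cdot[\Theta_1]\cdots[\Theta_n].
\]
\end{lemma}

\begin{proof}
By the Poincar\'e--Lelong formula, the currents $\delta_{X_t}$ converge to
$\sum_jb_j\delta_{E_j}$. Hence the measures $\lambda_t=\beta^n|_{X_t}$, whose mass
is constant, converge weakly to $\lambda_\infty=\sum_jb_j\beta^n|_{E_j}$, which
does not charge $Z$. Given $\eps>0$, choose an open set $U\supset Z$ with
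$\lambda_\infty(\overline U)<\eps$. Then $\lambda_t(U)<\eps$ for large $t$. The
compact sets $E_j\setminus U$ are disjoint, so there is a smooth function $a$ on
$\cY$ with $a=d_j/b_j$ on $E_j\setminus U$ and $|a|\le\max_j|d_j|$.

Near a point of $E_j\setminus Z$ we have $t=-b_j\log|\sigma_j|^2+O(1)$, and hence
$u=(d_j/b_j)\,t+O(1)$. By compactness, $u/t-a$ tends to $0$ uniformly on
$X_t\setminus U$. It is also bounded on all of $X_t$. Therefore
\begin{equation}\label{L1}
\limsup_{t\to\infty}\int_{X_t}\Big|\frac ut-a\Big|\,d\lambda_t\le C\eps ,
\end{equation}
with $C$ independent of $\eps$.

The same estimate holds for $-\psi_D$, so
$\int_{X_t}|u+\psi_D|\,d\lambda_t=o(t)$. Since the $\Omega_k$ are bounded, we may
assume $u=-\psi_D$. Now replace each $\Omega_k$ in turn by $\Theta_k$. If $T$
denotes the product of the other factors, the integral changes by
\[
\int_{X_t}\psi_D\,dd^c\Psi_k\wedge T=-\int_{X_t}\Psi_k\,\theta_D\wedge T=O(1).
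\]
So we are left with the smooth form $\eta=\Theta_1\wedge\dots\wedge\Theta_n$. By
\eqref{L1}, every limit point of $t^{-1}\int_{X_t}u\,\eta$ is within $O(\eps)$ of
\[
\lim_{t\to\infty}\int_{X_t}a\,\eta=\sum_jb_j\int_{E_j}a\,\eta
=\sum_jd_j\int_{E_j}\eta+O(\eps).
\]
Letting $\eps\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
We apply Lemma \ref{fiber} to each term of \eqref{CT}.

\emph{The energy terms.} Pull all the data back to a common smooth model. Suppose
that $u_k=\Psi_k-\psi_{D_k}$ is compatible with $\cB_k=[\theta_k]+[D_k]$. On $X_t$
we have $\theta_k'=\theta_k+\theta_{D_k}+dd^c\Psi_k$, so the lemma applies to each
summand of \eqref{pairing}. The result telescopes:
\begin{equation}\label{energyslope}
\lim_{t\to\infty}\frac{\langle u_0,\dots,u_n\rangle}{t}
=\sum_k[\theta_0]\cdots[\theta_{k-1}]\cdot(\cB_k-[\theta_k])\cdot
\cB_{k+1}\cdots\cB_n=\cB_0\cdots\cB_n .
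\end{equation}
In \eqref{CT}, an entry $\varphi_i$ thus contributes the class $\cA_i$, and the
entry $0$ contributes $-K_X$.

\emph{The entropy.} Work on $\cY=\cX_0$. Write $\varphi_0=\Psi-\psi_D$ and
$\Omega=\omega_0+\theta_D+dd^c\Psi$. On each fiber define $g=\Omega^n/\beta^n$ and
$u=\log(\beta^n/\omega_0^n)$. Since $0\le g\le C$,
\[
H(\varphi_0(t))=\int_{X_t}g\log g\;\beta^n+\int_{X_t}u\,\Omega^n
=O(1)+\int_{X_t}u\,\Omega^n .
\]
Let $K=K_{\cY/X\times\PP}$ be the Jacobian divisor of $\cY\to X\times\PP$. On the
total space,
\[
e^u=\frac{\beta^n\wedge\sqrt{-1}\,d\tau\wedge d\bar\tau}
{\omega_0^n\wedge\sqrt{-1}\,d\tau\wedge d\bar\tau}.
\]
Dividing numerator and denominator by $\beta^{n+1}$ gives
\[
u=\log|d\tau|_\beta^2-\psi_K+O(1).
\]
The generator $\xi$ of the $\mathbb C^*$-action is a holomorphic vector field on
$\cY$ with $d\tau(\xi)=\tau$. Hence $C^{-1}|\tau|\le|d\tau|_\beta\le C$ near
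$\cY(0)$, and so $u=O(t)$. Near a point of $E_j\setminus Z$ there is a coordinate
$z$ with $\tau=z^{b_j}$, so there
$\log|d\tau|^2_\beta=(b_j-1)\log|\sigma_j|^2+O(1)$. This shows that $u$ is of type
$K+\cY(0)_{\red}-\cY(0)$. By Lemma \ref{fiber},
\begin{equation}\label{entropyslope}
\lim_{t\to\infty}\frac{H(\varphi_0(t))}{t}
=\big(K+\cX_0(0)_{\red}-\cX_0(0)\big)\cdot\cA_0^n .
\end{equation}

Since $K+K_X=K_{\cX_0/\PP}$, substituting \eqref{energyslope} and
\eqref{entropyslope} into \eqref{CT} gives the slope $\MNA$.

In the algebraic case, $\cL_i=L_i+D_i$ for a $\mathbb Q$-divisor $D_i$ supported
on the central fiber. A smooth metric on $\cL_i$ has potential $-\psi_{D_i}$ plus
a smooth function relative to a metric on $L_i$. The associated ray is therefore
compatible.
\end{proof}

\subsection{Almost convexity along weighted
\texorpdfstring{$\eps$}{epsilon}-geodesics}

In this subsection $\omega$ is any K\"ahler form, and we fix $A>0$ with
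$\Ric(\omega)\le A\omega$. Let $\cK$ be defined as above with $\omega$ in place of
$\omega_0$. Along any smooth path $u$ in $\cH(\omega)$ we have Mabuchi's second
variation formula (\cite{Ma}; see also \cite[Chapter 4]{Sz})
\begin{equation}\label{mabuchi}
\begin{aligned}
\frac{d^2}{dt^2}\cK(u)+\int_Xc(u)\,S_{\omega_u}\,\omega_u^n
&=\int_X\big((\Delta\dot u)^2
-\Ric_{\omega_u}(\nabla\dot u,\nabla\dot u)\big)\,\omega_u^n\\
&=\int_X|\bar\partial\nabla^{1,0}\dot u|^2\,\omega_u^n\ \ge\ 0 .
\end{aligned}
\end{equation}
The first equality comes from differentiating
$-n\int_X\dot u\,\Ric(\omega_u)\wedge\omega_u^{n-1}$ and integrating by parts. The
second is Bochner's identity.

If $c(u)\,\omega_u^n=\eps\nu$, the error term in \eqref{mabuchi} is
$\eps\int_XS_{\omega_u}\nu$. We therefore look for a volume form $\nu$ for which
this integral is bounded above. The form $e^{-Au}\omega^n$ would do, since its
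Ricci form is at most $A\omega_u$. The next lemma shows that we may replace the
unknown $u$ in this weight by any potential that is uniformly close to it.

\begin{lemma}\label{scalar}
Let $u,v\in\cH(\omega)$ satisfy $0\le u-v\le\frac1{2A}$, and put
$\nu=e^{-Av}\omega^n$. Then
\[
\int_XS_{\omega_u}\,\nu\le2nA\int_X\nu .
\]
\end{lemma}

\begin{proof}
Write $\nu=e^{-F}\omega_u^n$ and $w=u-v+\frac1{2A}$, so that $A\le1/w\le2A$. We
have $\Ric(\nu)=\Ric(\omega)+A\,dd^cv\le A\omega_v$ and
$\tr_{\omega_u}\omega_v=n-\Delta w>0$. Hence
\[
S_{\omega_u}=\tr_{\omega_u}\Ric(\nu)-\Delta F
\le\frac{n-\Delta w}{w}-\Delta F
\le2nA-\Big(\frac{\Delta w}{w}+\Delta F\Big).
\]
Integration by parts gives
\[
\int_X\Big(\frac{\Delta w}{w}+\Delta F\Big)e^{-F}\omega_u^n
=\int_X\big(|\nabla\log w|^2+\langle\nabla\log w,\nabla F\rangle
+|\nabla F|^2\big)\,\nu\ \ge\ 0.\qedhere
\]
\end{proof}

\begin{proposition}\label{almostconvex}
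Given two points of $\cH(\omega)$, there is a constant $C$ with the following
property. For every small $\eps>0$ they are joined by a strict subgeodesic $u$
such that
\[
0<\int_Xc(u)\,\omega_u^n\le C\eps,\qquad
\frac{d^2}{dt^2}\cK(u)\ge-C\eps\qquad(0\le t\le1).
\]
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of strict subgeodesics with the given endpoints. Its
elements are convex in $t$, so they lie below the affine path $\ell$.

We first find $v\in\mathcal S$ such that
\begin{equation}\label{nearmax}
h\le v+\frac1{2A}\qquad\text{for all }h\in\mathcal S .
\end{equation}
Fix $h_0\in\mathcal S$ and $\delta\in(0,1)$ with
$\delta\sup(\ell-h_0)\le\frac1{2A}$. By Theorem \ref{dirichlet} there is
$v\in\mathcal S$ with $\Omega_v^{n+1}=(\delta\,\Omega_{h_0})^{n+1}$. For
$h\in\mathcal S$, the form of the path $(1-\delta)h+\delta h_0$ is at least
$\delta\,\Omega_{h_0}$. By the comparison principle this path lies below $v$. Thus
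$h-v\le\delta(h-h_0)\le\frac1{2A}$, which is \eqref{nearmax}.

Now put $\nu_t=e^{-Av(t)}\omega^n$, which does not depend on $\eps$. Again by
Theorem \ref{dirichlet}, there is $u\in\mathcal S$ with
\[
c(u)\,\omega_u^n=\eps\,\nu_t .
\]
For small $\eps$ we have $\eps\nu_t\le c(v)\,\omega_v^n$, and so $u\ge v$ by the
comparison principle. Together with \eqref{nearmax}, this lets us apply
Lemma \ref{scalar} at every time. By \eqref{mabuchi},
\[
\frac{d^2}{dt^2}\cK(u)\ge-\eps\int_XS_{\omega_u}\nu_t
\ge-2nA\,\eps\int_X\nu_t .
\]
Since $\int_Xc(u)\,\omega_u^n=\eps\int_X\nu_t$, both estimates follow.
\end{proof}

\subsection{Semistability}

\begin{proof}[Proof of Theorem \ref{semistable}]
(i) Let $\varphi(0)$ be the potentials of a ccscK tuple, and let
$\varphi(1)\in\prod_i\cH(\omega_i)$ be arbitrary. Join $\varphi_i(0)$ to
$\varphi_i(1)$ by the path $\varphi_i(t)$ of Proposition \ref{almostconvex}, and
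differentiate \eqref{CT} twice. By \eqref{pairingvar}, the mixed terms
$\langle\varphi_i,\varphi_0,\dots,\varphi_0\rangle$ are convex, because all the
paths are strict subgeodesics. By the same formula,
\[
\frac{d^2}{dt^2}\langle\varphi_i,\dots,\varphi_i\rangle
=(n+1)\int_Xc(\varphi_i)\,(\omega_i+dd^c\varphi_i)^n=O(\eps).
\]
The second derivative of $\cK(\varphi_0)$ is at least $-C\eps$. So the smooth
function $f(t)=\cM(\varphi(t))$ on $[0,1]$ satisfies $f''\ge-C'\eps$, with $C'$
independent of $\eps$. Moreover $f'(0)=0$ by \eqref{ccscK} and \eqref{variation}.
Hence $f(1)\ge f(0)-C'\eps/2$. The values $f(0)$ and $f(1)$ do not depend on
$\eps$, so $f(1)\ge f(0)$.

\smallskip
(ii) Each $\cA_i$ is represented by a K\"ahler form minus a form pulled back from
$\PP$. If necessary, pull this representative back to a smooth model dominating
$X\times\PP$, and then average it over $\mathbb S^1$. We obtain a smooth form
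$\Theta_i$ which is semipositive on the central fiber and K\"ahler on all other
fibers. By \eqref{decomposition} and the $dd^c$-lemma,
$\Theta_i=\omega_i+\theta_{D_i}+dd^c\Psi_i$ with $\Psi_i$ smooth and
$\mathbb S^1$-invariant. Then $\varphi_i=\Psi_i-\psi_{D_i}$ is a compatible ray in
$\cH(\omega_i)$. By (i), $\cM$ is bounded below along these rays, so $\MNA\ge0$ by
Theorem \ref{slope}. Finally,
\[
V_0\,n!\,(\DF-\MNA)=\sum_j(b_j-1)\int_{E_j}\Theta_0^n\ge0,
\]
where $\sum_jb_jE_j$ is the central fiber of the chosen model of $\cX_0$.

\smallskip
(iii) We use the rational approximation argument of \cite{SD,FS}. Ample test
configurations are relatively K\"ahler, which gives one implication. For the
other, pull a tuple of relatively K\"ahler test configurations back to a common
smooth model $\cY$, and write their classes as $\alpha_i+[D_i]$.

Let $\gamma+[G]$ be a K\"ahler class on $\cY$, written as in
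\eqref{decomposition}. For small $\delta>0$ the class $\alpha_i-\delta\gamma$ is
K\"ahler on $X$, so
$\alpha_i+\delta[G]=(\alpha_i-\delta\gamma)+\delta(\gamma+[G])$ is K\"ahler on
$\cY$. Hence $\alpha_i+[(1-r)D_i+r\delta G]$ is relatively K\"ahler for $0<r<1$.
This condition is open, so $D_i$ is a limit of $\mathbb Q$-divisors $D_i'$,
supported on $\cY(0)$, for which $\alpha_i+[D_i']$ is relatively K\"ahler. By
Kodaira's embedding theorem, $(\cY,L_i+D_i')$ is an ample algebraic test
configuration. Since $\DF$ is a polynomial in the coefficients of the divisors,
the inequality $\DF\ge0$ passes to the limit.
\end{proof}

\end{document}
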